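\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{{\rm Per}}
\newcommand{\spt}{{\rm spt}\,}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathscr F}
\newcommand{\CC}{\mathscr C}
\newcommand{\BB}{\mathbb B}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title{A thin film approach to the shape of large elastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coherent inclusions of large volume which minimize the sum of interfacial and elastic energy. When the misfit selects a single nondegenerate habit plane, we perform a $\Gamma$-convergence analysis for arbitrary elastic anisotropy and identify the constant in the scaling law of the minimal energy. The limit is a problem for systems of parallel plates of variable thickness. Under a positivity condition on the elastic kernel, a single plate is optimal. In a three dimensional isotropic medium, this gives an explicit oblate spheroid for every tetragonal misfit whose axis is the habit normal. In contrast, if the misfit has three distinct principal strains and the Poisson ratio is not zero, ellipsoids are not asymptotically optimal.
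\end{abstract}

\maketitle

\section{Introduction}

A new phase which nucleates coherently in a crystal creates an interface and, since the two lattices do not fit, an elastic field. The standard model assigns to an inclusion $\Omega\subset\R^N$, $N\geq2$, the energy
\begin{equation}\label{model}
\mathbf E(\Omega):=\Per(\Omega)+\inf_{u\in H^1(\R^N;\R^N)}\frac12\int_{\R^N}\mathbb C\big(e(u)-\chi_\Omega F\big):\big(e(u)-\chi_\Omega F\big)\,dx\,.
\end{equation}
Here $e(u)$ is the symmetrized gradient, the symmetric matrix $F$ is the misfit strain, and $\mathbb C$ is a positive definite elasticity tensor, common to both phases. The surface tension has been normalized to one. Minimizing over $u$ in Fourier space gives (see \cite{Kh,Ko})
\begin{equation}\label{fourier}
\mathbf E(\Omega)=\Per(\Omega)+\frac1{(2\pi)^N}\int_{\R^N}B(\xi)|\hat\chi_\Omega(\xi)|^2\,d\xi\,,
\end{equation}
where $B(\xi):=\min_{a\in\R^N}\frac12\mathbb C(a\odot\xi-F):(a\odot\xi-F)$. We write $B_0:=\min B$ and $b:=B-B_0$. The unit vectors at which $b$ vanishes are called {\it habit normals}, and $B_0=0$ exactly when the phases are compatible. We are interested in
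$$\mathbf e(V):=\inf\big\{\mathbf E(\Omega):|\Omega|=V\big\}\qquad\text{as }V\to\infty\,.$$

Large precipitates are typically thin plates. Since the work of Nabarro \cite{Na} and Eshelby \cite{Es}, such a plate is usually modelled as a flat ellipsoid, and the energy is optimized over its semi-axes. Khachaturyan's theory \cite{Kh} predicts the orientation and the size of the plate. These computations presuppose the geometry of the inclusion. Kn\"upfer and Kohn \cite{KK} removed all assumptions on the geometry and proved in particular that, for compatible phases, $\mathbf e(V)$ is of order $V^\gamma$ with
$$\gamma:=\frac{2N-2}{2N-1}\,.$$
Scaling laws have since been obtained for several martensitic variants \cite{KKO}, for geometrically nonlinear elasticity in the plane \cite{AKKR}, and for models without gauge invariance \cite{RT}. They determine the exponent, but neither the constant nor the shape. The closest sharp results concern scalar problems. Kn\"upfer and Stantejsky \cite{KS} identified the asymptotic shape of a large magnetic domain. In the plane this corresponds to $b(\xi)=\xi_1^2/|\xi|^2$ and the shape is an ellipse, while in space the domain is a needle. Conti, Diermeier and Zwicknagl \cite{CDZ} derived a $\Gamma$-limit for a planar scalar model of martensite at low volume fraction, in which the minority phase concentrates on segments. To our knowledge, the sharp asymptotics of $\mathbf e(V)$ and the validity of the ellipsoidal ansatz have remained open for \eqref{model}.

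\medskip
As in the analysis of phase transitions in thin films by Galv\~ao-Sousa and Millot \cite{GM}, we describe a thin body by a lower dimensional limit which keeps track of the thin direction through a rescaled quantity. We also write the energy as an average of lower dimensional energies, and compare a configuration with a slice whose energy does not exceed the average. In \cite{GM} the film is prescribed. Here it is the unknown, and it may consist of many layers. Since the energy is nonlocal, the slices will be replaced by oblique projections.

Given $\Omega$ with $|\Omega|=V$, we set
$$\eps:=V^{-\frac1{2N-1}},\qquad \widetilde\Omega:=\eps^2\Omega\,,\qquad \mu:=\frac1\eps\chi_{\widetilde\Omega}\,\mathcal L^N.$$
Then $|\widetilde\Omega|=\eps$, so that $\mu$ is a probability measure, and \eqref{fourier} yields
\begin{equation}\label{rescaled}
\frac{\mathbf E(\Omega)-B_0V}{V^\gamma}=\Per(\widetilde\Omega)+\D(\mu)=:\F_\eps(\mu)\,,\qquad \D(\mu):=\frac1{(2\pi)^N}\int_{\R^N}b\,|\hat\mu|^2\,d\xi\,.
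\end{equation}
We extend $\F_\eps$ by $+\infty$ to all other probability measures. Throughout the paper $B$ may be any smooth, even, zero-homogeneous function on $\R^N\setminus\{0\}$. Writing $\xi=(\xi',\xi_N)$, we consider the following assumptions:
\begin{itemize}
\item[$(H_1)$] the only habit normals are $\pm e_N$;
\item[$(H_2)$] $b(\xi)\geq c\,|\xi'|^2/|\xi|^2$ for some $c>0$.
\end{itemize}
The limiting configurations are the finite nonnegative measures of the form $\mu=\mathcal L^{N-1}\otimes\mu_{x'}$ for which $\D(\mu)$ and
$$\A(\mu):=\int_{\R^{N-1}}\#(\spt\mu_{x'})\,dx'$$
are finite. We denote this class by $\CC$, and we call $x'\mapsto\mu_{x'}(\R)$ the {\it thickness function} of $\mu$. The model case is a system of horizontal plates $\sum_jt_j\otimes\delta_{z_j}$, for which $\A$ is the total area $\sum_j|\{t_j>0\}|$. We define $\FF:=2\A+\D$ on $\CC$, $\FF:=+\infty$ otherwise, and
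\begin{equation}\label{kappa}
\kappa:=\inf\big\{\FF(\mu):\mu(\R^N)=1\big\}\,.
\end{equation}

\begin{theorem}[Compactness]\label{thm:comp}
Assume $(H_1)$. Then $0<\kappa<\infty$ and the infimum in \eqref{kappa} is attained. Let $\eps_k\to0^+$ and $\sup_k\F_{\eps_k}(\mu_k)<\infty$. Then every vague limit point of $\{\mu_k\}$ belongs to $\CC$, and $\liminf_k\F_{\eps_k}(\mu_k)\geq\kappa$. If $\F_{\eps_k}(\mu_k)\to\kappa$, then, up to translations and a subsequence, $\mu_k$ converges narrowly to a minimizer of \eqref{kappa}, and the thickness functions converge in $L^1(\R^{N-1})$.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume $(H_1)$ and $(H_2)$. Then $\F_\eps$ $\Gamma$-converges to $\FF$ for the narrow topology on probability measures, and
\begin{equation}\label{expansion}
\mathbf e(V)=B_0V+\kappa V^\gamma+o(V^\gamma)\qquad\text{as }V\to\infty\,.
\end{equation}
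\end{theorem}

Theorem \ref{thm:gamma} requires neither isotropy nor compatibility. It leaves open whether several plates can do better than one, since parallel plates may lower each other's energy. The elastic energy of one plate is
\begin{equation}\label{psi}
\D'(t):=\D(t\otimes\delta_0)=\frac1{(2\pi)^{N-1}}\int_{\R^{N-1}}\Psi\,|\hat t\,|^2\,d\xi'\,,\qquad\Psi(\xi'):=\frac1{2\pi}\int_\R b(\xi',\tau)\,d\tau\,,
\end{equation}
where $\Psi$ is one-homogeneous. Our last assumption is a positivity condition:
\begin{itemize}
\item[$(H_3)$] there is a probability measure $p$ on $\R^{N-1}$ such that, for every $\xi'\neq0$, the image of $p$ under $Y\mapsto\xi'\cdot Y$ has the density $\tau\mapsto b(\xi',\tau)/(2\pi\Psi(\xi'))$.
\end{itemize}
It holds automatically for $N=2$, and on an open set of materials in every dimension (see Proposition \ref{prop:H3}). Below, $\BB^N$ is the unit ball of $\R^N$.

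\begin{theorem}[Single plate]\label{thm:plate}
Assume $(H_1)$ and $(H_3)$. Then \eqref{expansion} holds, and every minimizer of \eqref{kappa} is of the form $t\otimes\delta_z$. Assume moreover that $\Psi(\xi')=\beta|L\xi'|$, with $\beta>0$ and $L$ a symmetric positive matrix of determinant one. Then
\begin{equation}\label{explicit}
\kappa=\frac{2(2N-1)}N\,|\BB^{N-1}|\,R^{N-1}\,,\qquad R:=\Big(\frac{\pi\beta}{|\BB^N|^2}\Big)^{\frac1{2N-1}},
\end{equation}
and \eqref{expansion} is achieved by the ellipsoids
$$\Sigma_V:=\Big\{\frac{|L^{-1}x'|^2}{a_V^2}+\frac{\pi\beta\,x_N^2}{a_V}<1\Big\}\,,\qquad a_V:=R\,V^{\frac2{2N-1}}.$$
If $|\Omega_V|=V$ and $\mathbf E(\Omega_V)=\mathbf e(V)+o(V^\gamma)$, then after suitable translations
$$|\Omega_V^*\triangle\Sigma_V|=o(V)\qquad\text{and}\qquad\big|\Omega_V\cap\{|x_N|>\delta a_V\}\big|=o(V)\quad\text{for every }\delta>0\,,$$
where $\Omega_V^*$ is the Steiner symmetrization of $\Omega_V$ with respect to $\{x_N=0\}$.
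\end{theorem}

In the plane the condition on $\Psi$ is automatic, so that ellipses are asymptotically optimal for every $\mathbb C$ and $F$ satisfying $(H_1)$. In space this condition cannot be dropped. For a habit normal $n$, we denote by $\Psi_n$ the function on $n^\perp$ defined as in \eqref{psi}. The next result allows several habit planes.

\begin{theorem}[Nonoptimality of ellipsoids]\label{thm:non}
Let $N=3$. Assume that there are finitely many habit normals $n$, and that for none of them $\Psi_n^2$ is a quadratic form. Then there is $c>0$ such that every ellipsoid $\Sigma$ of sufficiently large volume $V$ satisfies $\mathbf E(\Sigma)\geq\mathbf e(V)+cV^{4/5}$.
\end{theorem}

For isotropic media these statements take the following form.

\begin{corollary}[Isotropic media]\label{cor:iso}
Let $N=3$, and let $\mathbb C$ be isotropic with shear modulus $G>0$ and Poisson ratio $\nu\in(-1,\frac12)$.
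\begin{itemize}
\item[(i)] Let $F={\rm diag}(f_1,f_1,f_3)$ with $0\leq f_1/f_3<1$, and set
$$\beta:=\frac{G}{4(1-\nu)}(f_3-f_1)\big(f_3+(3+4\nu)f_1\big)\,.$$
Then Theorem \ref{thm:plate} applies with $L={\rm Id}$. The asymptotic shape is an oblate spheroid, and
$$\mathbf e(V)=2G\,\frac{1+\nu}{1-\nu}\,f_1^2\,V+\frac{10\pi}3\Big(\frac{9\beta}{16\pi}\Big)^{2/5}V^{4/5}+o(V^{4/5})\,.$$
If $f_1\neq0$, then $(H_1)$--$(H_3)$ hold in a suitable frame for all pairs close to $(\mathbb C,F)$, isotropic or not.
\item[(ii)] If $\nu\neq0$ and $F$ has three distinct eigenvalues, then the conclusion of Theorem \ref{thm:non} holds.
\end{itemize}
\end{corollary}

Case (ii) includes the pure shear of a martensitic plate. We stress that, when there are several habit planes, we disprove the ellipsoidal ansatz but do not determine the sharp constant.

\medskip
Section \ref{sec:prel} contains the basic estimate, which says that a configuration of bounded energy is regular in the horizontal directions. Theorems \ref{thm:comp}, \ref{thm:gamma} and \ref{thm:plate} are proved in Sections \ref{sec:comp}, \ref{sec:gamma} and \ref{sec:plate} respectively. Section \ref{sec:ell} is devoted to Theorem \ref{thm:non} and to isotropic media.

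\section{Preliminaries}\label{sec:prel}

We use the convention $\hat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu$, and $\|\cdot\|$ denotes the total variation of a measure. Vague and narrow convergence are tested against continuous functions which are compactly supported and bounded, respectively. Kernels on $\R^{N-1}$ act by convolution in $x'$, and $\nabla'$ is the gradient in $x'$. Except in Section \ref{sec:ell}, we assume $(H_1)$.

Since $b$ is smooth and minimal at $\pm e_N$, we have
\begin{equation}\label{upperb}
b(\xi)\leq C\,|\xi'|^2/|\xi|^2\,.
\end{equation}
By $(H_1)$, $b$ is bounded away from zero on every cone $\{|\xi_N|\leq K|\xi'|\}$. In particular $\Psi$ is comparable to $|\xi'|$. Note that $\D^{1/2}$ is a Hilbertian seminorm on finite signed measures. By \eqref{upperb} and Plancherel's theorem, a finite signed measure of the form $g+\partial_Nw$, with $g,w,\nabla'w\in L^2(\R^N)$, satisfies
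\begin{equation}\label{model-est}
\D(g+\partial_Nw)\leq C\big(\|g\|_{L^2}^2+\|\nabla'w\|^2_{L^2}\big)\,.
\end{equation}

If $\mu\in\CC$ has mass $m>0$, we may divide it by $m$ and push it forward by $x\mapsto sx$. This multiplies $\A$ by $s^{N-1}$ and $\D$ by $m^{-2}s^{-N}$. The choice $s^{2N-1}=m^{-2}$ gives
\begin{equation}\label{scaling}
\FF(\mu)\geq\kappa\,m^\gamma\,.
\end{equation}

For $\mu=\mathcal L^{N-1}\otimes\mu_{x'}$ and $r>0$, we introduce the vertical average and its positivity set,
$$\mu^r(x):=\frac1r\,\mu_{x'}\big((x_N-\tfrac r2,x_N+\tfrac r2)\big)\,,\qquad P_r(\mu):=\{\mu^r>0\}\,.$$
The vertical sections of $P_r(\mu)$ are the $\frac r2$-neighborhoods of $\spt\mu_{x'}$. Hence, by Fatou's lemma,
\begin{equation}\label{area}
|P_r(\mu)|\leq r\A(\mu)\,,\qquad \lim_{r\to0}\frac1r|P_r(\mu)|=\A(\mu)\,.
\end{equation}
Almost every vertical section of a set $\widetilde\Omega$ of finite volume and perimeter is a finite union of intervals, and the integral of their number is at most $\frac12\Per(\widetilde\Omega)$, see \cite[Section 3.11]{AFP}. Setting $\F_0:=\FF$, we thus have for all $\eps\geq0$ and every probability measure of finite energy
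\begin{equation}\label{slicing}
\F_\eps(\mu)\geq\frac2r\big(|P_r(\mu)|-\eps\big)+\D(\mu)\,.
\end{equation}

For $Y,h\in\R^{N-1}$, let $\varsigma_{r,Y,h}$ be the image of the uniform probability on $(-\frac r2,\frac r2)$ under $a\mapsto(h+aY,a)$. We write $\varsigma_r:=\varsigma_{r,0,0}$, so that $\mu^r=\mu*\varsigma_r$, and $q_r:=r^{-N}\chi_{(-r/2,r/2)^N}$.

\begin{lemma}\label{lem:key}
For $M\geq1$ and $K\geq N$, there is a function $\omega$ with $\omega(r)\to0$ as $r\to0$ and the following property. Let $\mu=\mathcal L^{N-1}\otimes\mu_{x'}$ be nonnegative, with $\|\mu\|\leq1$, $\D(\mu)\leq M$ and $|P_r(\mu)|\leq Mr$. Then
\begin{equation}\label{key}
\|\mu^r-\mu*\varsigma_{r,Y,h}\|\leq\omega(r)\quad\text{if }|Y|\leq K,\ |h|\leq Kr\,,\qquad\text{and}\qquad\|\mu^r-\mu*q_r\|\leq\omega(r)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose a real Schwartz function $\psi$ on $\R$, with $\hat\psi$ compactly supported, which is within $\eta$ of $\chi_{(-1/2,1/2)}$ in $L^1$. Choose a real Schwartz function $\phi$ on $\R^{N-1}$ with $\hat\phi=1$ on the unit ball, and set $\phi_s:=s^{1-N}\phi(\cdot/s)$ with $s:=r/\eta$. Given $\varsigma=\varsigma_{r,Y,h}$, let $\tilde\varsigma$ be the image of $\psi(a)\,da$ under $a\mapsto(h+raY,ra)$, so that $\|\varsigma-\tilde\varsigma\|\leq\eta$. We decompose
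$$\varsigma=\varsigma*\phi_s+(\varsigma-\tilde\varsigma)*(\delta_0-\phi_s)+\tilde\varsigma*(\delta_0-\phi_s)\,.$$
The first term differs from $\varsigma_r*\phi_s$ by at most $2Kr\|\nabla\phi_s\|_{L^1}\leq CK\eta$ in total variation. The second has total variation at most $C\eta$. The Fourier transform of the third is bounded, and it is supported in
$$\big\{|\xi'|\geq\eta/r\,,\ |\xi_N+Y\cdot\xi'|\leq C_\eta/r\big\}\subset\big\{|\xi_N|\leq(K+C_\eta/\eta)|\xi'|\big\}\,,$$
where $b$ is bounded from below. Using this decomposition for both $\varsigma$ and $\varsigma_r$, we obtain
$$\mu^r-\mu*\varsigma=g+\lambda\,,\qquad\|g\|^2_{L^2}\leq C_{\eta,K}M\,,\qquad\|\lambda\|\leq CK\eta\,.$$
The left-hand side has total mass zero, and its positive part is concentrated on $P_r(\mu)$. Therefore
$$\|\mu^r-\mu*\varsigma\|\leq2\big(|P_r(\mu)|^{1/2}\|g\|_{L^2}+\|\lambda\|\big)\leq C_{\eta,K}M\sqrt r+CK\eta\,.$$
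Taking the infimum over $\eta$ proves the first estimate. The second follows by averaging over $h\in(-\frac r2,\frac r2)^{N-1}$ with $Y=0$.
\end{proof}

\section{Compactness}\label{sec:comp}

In this section $\eps_k\to0$, the $\mu_k$ are probability measures, and $\sup_k\F_{\eps_k}(\mu_k)<\infty$. We allow $\eps_k=0$, so that the results also apply to sequences in $\CC$. By \eqref{slicing}, there is $M$ such that, for each fixed $r$, Lemma \ref{lem:key} applies to $\mu_k$ when $k$ is large.

\begin{proposition}\label{prop:lsc}
If $\mu_k\to\mu$ vaguely, then $\mu\in\CC$ and $\mu_k^r\to\mu^r$ in $L^1_{\rm loc}(\R^N)$ for every $r>0$. Moreover, let $y_k^1,\dots,y_k^J$ satisfy $|y_k^i-y_k^j|\to\infty$ for $i\neq j$, and assume that $\mu_k(\cdot+y_k^j)\to\lambda_j$ vaguely. Then
\begin{equation}\label{lsc}
\sum_{j=1}^J\FF(\lambda_j)\leq\liminf_{k\to\infty}\F_{\eps_k}(\mu_k)\,.
\end{equation}
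\end{proposition}

\begin{proof}
\step{1} For $0<\rho<r$ we have $\|\varsigma_r-\varsigma_r*\varsigma_\rho\|\leq\rho/r$. Thus \eqref{key} gives, for large $k$,
$$\|\mu_k^r-\mu_k*(\varsigma_r*q_\rho)\|_{L^1}\leq\rho/r+\omega(\rho)\,.$$
The kernel $\varsigma_r*q_\rho$ is a fixed $L^1$ function, so that $\mu_k*(\varsigma_r*q_\rho)$ converges in $L^1_{\rm loc}$. As $\rho$ is arbitrary, $\mu_k^r$ converges in $L^1_{\rm loc}$, and its limit must be $\mu*\varsigma_r$. This measure is therefore absolutely continuous, and it has the same horizontal marginal as $\mu$. Hence $\mu$ disintegrates as $\mathcal L^{N-1}\otimes\mu_{x'}$.

\step{2} We apply Step 1 to each translated sequence. For every $\varrho>0$ the balls $B(y_k^j,\varrho)$ are eventually disjoint, and Fatou's lemma yields
$$\sum_j|P_r(\lambda_j)\cap B(0,\varrho)|\leq\liminf_{k\to\infty}|P_r(\mu_k)|\,.$$
Next, the Fourier transform of $\mu_k(\cdot+y_k^j)$ converges to $\hat\lambda_j$ weakly* in $L^\infty$, and hence weakly in $L^2(b\,d\xi)$. By the Riemann--Lebesgue lemma, the translates $\lambda_j(\cdot-y_k^j)$ are asymptotically orthogonal for $\D$. Expanding the square, we find
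$$0\leq\D\Big(\mu_k-\sum_j\lambda_j(\cdot-y_k^j)\Big)=\D(\mu_k)-\sum_j\D(\lambda_j)+o(1)\,.$$
We insert both estimates in \eqref{slicing}, and we let $\varrho\to\infty$ and then $r\to0$. In view of \eqref{area}, this proves \eqref{lsc}. The case $J=1$, $y_k^1=0$ shows that $\mu\in\CC$.
\end{proof}

\begin{lemma}\label{lem:nonvan}
For every $\eta>0$ there is $\delta>0$ such that, for large $k$, the set $Z_k:=\{x:\mu_k(B(x,1))<\delta\}$ satisfies $\mu_k(Z_k)\leq\eta$.
\end{lemma}

\begin{proof}
Choose $r<1/(1+\sqrt N)$ with $\omega(r)\leq\eta/2$, and let $Z_k'$ be the $r$-neighborhood of $Z_k$. On $Z_k'$ we have $\mu_k*q_r\leq\delta r^{-N}$. By \eqref{key},
$$\mu_k(Z_k)\leq\int_{Z_k'\cap P_r(\mu_k)}\mu_k^r\,dx\leq\omega(r)+M\delta r^{1-N}\,,$$
which is at most $\eta$ if $\delta$ is small.
\end{proof}

We conclude by a concentration-compactness argument in the manner of \cite{Li}.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
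\step{1} A smooth compactly supported plate shows that $\kappa<\infty$. Pass to a subsequence along which $\F_{\eps_k}(\mu_k)$ tends to its lower limit $\ell$, and fix $\eta\in(0,1)$. The complement of the set $Z_k$ of Lemma \ref{lem:nonvan} contains at most $1/\delta$ points at mutual distance at least $2$. It is thus covered by at most $1/\delta$ balls of radius $2$. After a further extraction, we group the centers which stay at bounded distance from each other, and we keep one center in each group. This gives vague limits $\lambda_1,\dots,\lambda_J$ as in Proposition \ref{prop:lsc}, whose masses satisfy $1-\eta\leq\sum_jm_j\leq1$. By \eqref{scaling} and \eqref{lsc},
\begin{equation}\label{bubbles}
\kappa\sum_jm_j^\gamma\leq\sum_j\FF(\lambda_j)\leq\ell\,.
\end{equation}
Since $\gamma<1$, we get $\ell\geq(1-\eta)\kappa$, and so $\ell\geq\kappa$. For a minimizing sequence of \eqref{kappa} we have $\ell=\kappa$. Some $\lambda_j$ is nonzero and then $\A(\lambda_j)>0$, so that $\kappa>0$.

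\step{2} Assume that $\ell=\kappa$. Then \eqref{bubbles} gives $(1-\eta)(\max_jm_j)^{\gamma-1}\leq1$, that is, $\max_jm_j\geq(1-\eta)^{2N-1}$. Taking $\eta$ small and translating, we may assume that $\mu_k\to\mu$ vaguely with $\|\mu\|>1/2$. We now repeat Step 1 with a smaller $\eta$. The largest $\lambda_j$ has mass greater than $1/2$, so its centers remain bounded, and it is a translate of $\mu$. Letting $\eta\to0$ shows that $\|\mu\|=1$. The convergence is therefore narrow, and $\mu$ is a minimizer by \eqref{lsc}. In particular, \eqref{kappa} is attained.

Finally $\mu_k^1\to\mu^1$ in $L^1(\R^N)$, because these probability densities converge in $L^1_{\rm loc}$. Integrating in $x_N$ gives the convergence of the thickness functions.
\end{proof}

\section{$\Gamma$-convergence}\label{sec:gamma}

The $\Gamma$-$\liminf$ inequality is contained in \eqref{lsc}. We prove the $\Gamma$-$\limsup$ inequality first for finitely many regular plates, and then by approximation.

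\subsection{Recovery sequences for stacks}

We call {\it stack} a probability measure $\sum_{j=1}^Jt_j\otimes\delta_{z_j}$, where the $z_j$ are distinct, and the $t_j\in W^{1,1}(\R^{N-1})$ are nonnegative, bounded, compactly supported, and satisfy $t_j|\nabla't_j|^2\in L^1$. The next proposition uses only \eqref{upperb}.

\begin{proposition}\label{prop:stack}
Let $\mu$ be a stack, let $\widetilde\Omega_\eps:=\bigcup_j\{|x_N-z_j|<\eps t_j(x')/2\}$, and set $\mu_\eps:=\eps^{-1}\chi_{\widetilde\Omega_\eps}\mathcal L^N$. Then $\mu_\eps\to\mu$ narrowly and $\limsup_{\eps\to0}\F_\eps(\mu_\eps)\leq\FF(\mu)$.
\end{proposition}

\begin{proof}
For small $\eps$ the components are disjoint, so that $|\widetilde\Omega_\eps|=\eps$. The narrow convergence is clear, and
$$\Per(\widetilde\Omega_\eps)\leq\sum_j\int_{\{t_j>0\}}\big(2+\eps|\nabla't_j|\big)\,dx'\longrightarrow2\A(\mu)\,.$$
Moreover $\mu-\mu_\eps=\partial_Nw_\eps$ with $w_\eps:=\sum_j{\rm sgn}(x_N-z_j)\big(t_j/2-|x_N-z_j|/\eps\big)_+$. By \eqref{model-est},
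$$\D(\mu-\mu_\eps)\leq C\eps\sum_j\int t_j|\nabla't_j|^2\,dx'\longrightarrow0\,.\qedhere$$
\end{proof}

\subsection{Approximation by stacks}

A density theorem of the same nature was proved in \cite{CDZ} for a planar scalar model. We obtain ours by moving the mass to a randomly shifted family of planes.

\begin{proposition}\label{prop:density}
Let $\mu\in\CC$ be a probability measure such that
\begin{equation}\label{finite}
\int_{\R^N}\frac{|\xi'|^2}{|\xi|^2}|\hat\mu|^2\,d\xi<\infty\,.
\end{equation}
Then there are stacks $\mu_k\to\mu$ narrowly with $\limsup_k\FF(\mu_k)\leq\FF(\mu)$.
\end{proposition}

\begin{proof}
\step{1} By dominated convergence,
$$\theta=\theta(r):=\int_{\R^N}\frac{|\xi'|^2}{|\xi|^2}\min\{1,r^2|\xi|^2\}\,|\hat\mu|^2\,d\xi\longrightarrow0\qquad\text{as }r\to0\,.$$
Let $\phi_r$ be a standard mollifier on $\R^{N-1}$ at scale $r$. For $0<a\leq r$, set
$$T_a(x',y):=\mu_{x'}([y,y+a))\,,\qquad S_a:=T_a*\phi_r\,.$$
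We have $|\hat T_a|\leq\min\{r,2/|\xi_N|\}|\hat\mu|$ and $|1-\hat\phi_r|+r|\xi'||\hat\phi_r|\leq C\min\{1,r|\xi'|\}$. Distinguishing the cases $|\xi'|\geq|\xi_N|$ and $|\xi'|<|\xi_N|$, one finds
$$\min\{r,2/|\xi_N|\}\min\{1,r|\xi'|\}\leq Cr\,\frac{|\xi'|}{|\xi|}\min\{1,r|\xi|\}\,.$$
Therefore
\begin{equation}\label{TS}
\|T_a-S_a\|^2_{L^2}+r^2\|\nabla'S_a\|_{L^2}^2\leq Cr^2\theta\,,\qquad\D(\mu-\mu*\phi_r)\leq C\theta\,.
\end{equation}

For $z\in(0,r)$ and $j\in\mathbb Z$, let $z_j:=z+jr$, $t_j:=T_r(\cdot,z_j)$ and $s_j:=S_r(\cdot,z_j)$. Define $w(x',z_j+a):=S_a(x',z_j)$ for $0<a<r$. Then
$$\partial_Nw=\mu*\phi_r-\lambda\,,\qquad\lambda:=\sum_js_j\otimes\delta_{z_{j+1}}\,.$$
By \eqref{TS}, the left-hand side of
\begin{equation}\label{goodz}
\frac1r\sum_j\|t_j-s_j\|^2_{L^2}+r\sum_j\|\nabla's_j\|^2_{L^2}+\|\nabla'w\|^2_{L^2}\leq C\theta
\end{equation}
has mean value at most $C\theta$ over $z\in(0,r)$. We fix $z$ for which \eqref{goodz} holds. Then \eqref{model-est} and \eqref{TS} give $\D(\mu-\lambda)\leq C\theta$. Note also that $\sum_j|\{t_j>0\}|\leq\A(\mu)$.

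\step{2} Mollification has enlarged the plates, so we truncate them. Set $\tau:=r^{1/2}\theta^{1/4}$ and
$$\lambda':=\sum_j(s_j-\tau)_+\otimes\delta_{z_{j+1}}\,.$$
Since $s_j(x')\to0$ as $|x'|+|j|\to\infty$, the sum is finite and its terms are Lipschitz with compact support. By \eqref{goodz},
$$\A(\lambda')\leq\A(\mu)+\tau^{-2}\sum_j\|t_j-s_j\|_{L^2}^2\leq\A(\mu)+C\theta^{1/2}\,,$$
$$\|\lambda'\|\geq\sum_j\int_{\{t_j>0\}}\big(t_j-|t_j-s_j|-\tau\big)\,dx'\geq1-\big(Cr\theta\A(\mu)\big)^{1/2}-\tau\A(\mu)\,.$$
On the slab $\{z_j<x_N<z_{j+1}\}$, set $g:=\min\{s_j,\tau\}/r$ and $w':=(x_N-z_j)g$. Then $\lambda-\lambda'=g-\partial_Nw'$. We have $|\nabla'w'|\leq|\nabla's_j|$ and $\min\{s_j,\tau\}\leq\tau\chi_{\{t_j>0\}}+|t_j-s_j|$. Hence \eqref{model-est} and \eqref{goodz} yield
$$\D(\lambda-\lambda')\leq C\big(\theta^{1/2}\A(\mu)+\theta\big)\,.$$
Finally, $\lambda$ is obtained from $\mu$ by moving mass by at most $2r$. As $r\to0$, the stacks $\lambda'/\|\lambda'\|$ thus have the required properties.
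\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Under $(H_2)$, every $\mu\in\CC$ satisfies \eqref{finite}. The $\Gamma$-$\limsup$ inequality follows from Propositions \ref{prop:stack} and \ref{prop:density} by a diagonal argument. Applied to a minimizer of \eqref{kappa}, it gives $\limsup_{\eps\to0}\inf\F_\eps\leq\kappa$. The opposite inequality is in Theorem \ref{thm:comp}, and \eqref{expansion} follows from \eqref{rescaled}.
\end{proof}

\section{Optimality of a single plate}\label{sec:plate}

\subsection{Oblique projections}

For $Y\in\R^{N-1}$, let $\pi_Y(x):=x'+x_NY$, and let $t_Y$ be the image of $\mu$ under $\pi_Y$. Then $\hat t_Y(\xi')=\hat\mu(\xi',\xi'\cdot Y)$. By Tonelli's theorem, $(H_3)$ implies
\begin{equation}\label{average}
\D(\mu)=\int_{\R^{N-1}}\D'(t_Y)\,dp(Y)\,.
\end{equation}
Averages over one dimensional projections have been used for anisotropic interaction energies by Carrillo and Shu \cite{CS}. Here we must also control the area. A projection can increase the area of a tilted surface, but the next lemma shows that this does not happen in $\CC$.

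\begin{lemma}\label{lem:proj}
Let $\mu\in\CC$ be a probability measure, and let $\D'(t_Y)<\infty$. Then $t_Y$ is a function and $|\{t_Y>0\}|\leq\A(\mu)$.
\end{lemma}

\begin{proof}
Since $\hat t_Y$ is bounded and $\Psi\geq c|\xi'|$, we have $t_Y\in L^2$. Given $r>0$ and $z\in(0,r)$, set $z_j:=z+jr$ and
$$\Pi_z(x):=\big(x'+(x_N-z_j)Y,z_j\big)\qquad\text{if }z_j-\tfrac r2\leq x_N<z_j+\tfrac r2\,.$$
Then $\pi_Y\circ\Pi_z=\pi_Y$, and the mean over $z$ of the images of $\mu$ under $\Pi_z$ is $\mu*\varsigma_{r,-Y,0}$. By \eqref{area} and \eqref{key}, this measure gives mass at most $\omega(r)$ to the complement of $P_r(\mu)$. Hence $\mu(\{\Pi_z\notin P_r(\mu)\})\leq\omega(r)$ for some $z$. For this $z$, consider
$$S:=\bigcup_j\big\{x'+z_jY:(x',z_j)\in P_r(\mu)\big\}\,.$$
For each $x'$, at most $\#(\spt\mu_{x'})$ indices $j$ satisfy $(x',z_j)\in P_r(\mu)$. Thus $|S|\leq\A(\mu)$, while the integral of $t_Y$ outside $S$ is at most $\omega(r)$. It follows that $|\{t_Y>\eta\}|\leq\A(\mu)+\omega(r)/\eta$ for every $\eta>0$. We let $r\to0$, and then $\eta\to0$.
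\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plate}]
\step{1} Let $\mu$ be a minimizer of \eqref{kappa}. By Lemma \ref{lem:proj},
$$\kappa\leq\FF(t_Y\otimes\delta_0)\leq2\A(\mu)+\D'(t_Y)\qquad\text{for every }Y\,.$$
By \eqref{average}, the right-hand side has mean value $\kappa$ with respect to $p$. So $t_Y\otimes\delta_0$ is a minimizer for $p$-a.e.\ $Y$.

The results of Section \ref{sec:comp}, with $\eps_k=0$, show that the set of minimizers is tight up to translations. Given $\eta>0$, there is thus $\delta>0$ such that $|\hat\lambda(\xi)|\geq1-\eta$ for $|\xi|\leq\delta$ and every minimizer $\lambda$. Consequently $|\hat\mu(\xi',\xi'\cdot Y)|\geq1-\eta$ for $0<|\xi'|\leq\delta$ and $p$-a.e.\ $Y$. The distribution of $\xi'\cdot Y$ has a positive density, so that $|\hat\mu(\xi',\tau)|\geq1-\eta$ for all $\tau\in\R$ by continuity. Letting $\xi'\to0$ and $\eta\to0$, we find $|\hat\mu(0,\cdot)|\equiv1$. The vertical marginal of $\mu$ is therefore a Dirac mass, that is, $\mu=t\otimes\delta_z$.

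For such a measure, the integral in \eqref{finite} equals $\pi\int|\xi'||\hat t\,|^2d\xi'$, which is finite. Hence \eqref{expansion} follows as in the proof of Theorem \ref{thm:gamma}.

\step{2} Assume that $\Psi=\beta|L\xi'|$. The change of variables $x'\mapsto L^{-1}x'$ reduces the problem for $t$ to the case $L={\rm Id}$. We use two classical facts. First, the symmetric decreasing rearrangement does not increase $\int|\xi'||\hat t\,|^2$, and it leaves it unchanged only if $t$ is a translate of its rearrangement \cite[Theorem A.1]{FS}. Second, by \cite{Ge},
$$(-\Delta')^{1/2}\big(\varrho^2-|x'|^2\big)_+^{1/2}=\pi\,\frac{(N-1)|\BB^{N-1}|}{N|\BB^N|}\qquad\text{in }\{|x'|<\varrho\}\,.$$
By the first fact we may assume, after a translation, that $\{t>0\}$ is a centered ball of some radius $\varrho$. Consider the probability density
$$t_\varrho(x'):=\frac2{|\BB^N|\varrho^N}\big(\varrho^2-|x'|^2\big)_+^{1/2}\,.$$
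The function $t-t_\varrho$ has integral zero and vanishes outside the ball. By the second fact, it is orthogonal to $t_\varrho$ for $\D'$. Hence
$$\FF(t\otimes\delta_0)=2|\BB^{N-1}|\Big(\varrho^{N-1}+\frac{N-1}N\,\frac{R^{2N-1}}{\varrho^N}\Big)+\D'(t-t_\varrho)\,.$$
Minimality forces $t=t_\varrho$ and $\varrho=R$, which proves \eqref{explicit}.

\step{3} Up to translations, the only minimizer is thus $t_R(L^{-1}x')\otimes\delta_0$. It is a stack, and the corresponding sets in Proposition \ref{prop:stack} are $\eps^2\Sigma_V$. So $\Sigma_V$ achieves \eqref{expansion}. Finally, $|\Omega_V^*\triangle\Sigma_V|/V$ is the $L^1$ distance between the thickness functions of the rescaled measures. The assertions on $\Omega_V$ then follow from Theorem \ref{thm:comp}.
\end{proof}

\subsection{Kernels satisfying $(H_3)$}

We write $s(\xi):=|\xi'|^2/|\xi|^2$.

\begin{proposition}\label{prop:H3}
Assume $(H_1)$. Then $(H_3)$ holds in each of the following cases:
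\begin{itemize}
\item[(i)] $N=2$;
\item[(ii)] $b(\xi)=q(\xi')/|\xi|^2$ for a positive quadratic form $q$;
\item[(iii)] $b=c_1s+c_2s^2$ with $c_1,c_2\geq0$, and then $\Psi(\xi')=(\frac{c_1}2+\frac{c_2}4)|\xi'|$;
\item[(iv)] $b$ is sufficiently close in $C^k(\mathbb S^{N-1})$ to a kernel $b_*$ as in {\rm(iii)} with $c_1>0$, where $k$ depends only on $N$.
\end{itemize}
\end{proposition}

\begin{proof}
\step{1} In case (i), take for $p$ the normalization of $b(1,Y)\,dY$. Next, let $p_1$ and $p_2$ be the probability measures on $\R^{N-1}$ with densities proportional to $(1+|Y|^2)^{-N/2}$ and $(1+|Y|^2)^{-(N+2)/2}$. Their images under $Y\mapsto\xi'\cdot Y$ have densities proportional to $(|\xi'|^2+\tau^2)^{-1}$ and $(|\xi'|^2+\tau^2)^{-2}$. So $p=p_1$ works in case (ii). In case (iii) we normalize $\frac{c_1}2p_1+\frac{c_2}4p_2$.

\step{2} In case (iv), set
$$\Phi(\vartheta,\rho):=\int_\R b(\vartheta,\tau)e^{-i\rho\tau}\,d\tau\qquad\text{for }\vartheta\in\mathbb S^{N-2},\ \rho\geq0\,.$$
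Since $b(\vartheta,\tau)=b(\vartheta/\tau,1)$, Taylor's formula gives an expansion at $\tau=\pm\infty$ in the powers $\tau^{-m}$, $m\geq2$. We may therefore subtract a sum $\sum_{m=2}^{2N+2}a_m(\vartheta)(\tau+i)^{-m}$ so that the remainder and its derivatives are $O(|\tau|^{-2N-3})$. For $\rho\geq0$, the Fourier transform of $(\tau+i)^{-m}$ is a multiple of $\rho^{m-1}e^{-\rho}$. Hence, for $k$ large enough, the derivatives of $\Phi$ up to order $N+1$ are bounded by $C\|b\|_{C^k}(1+\rho)^{-2N}$. Note also that $\Phi$ is linear in $b$.

Define $\varphi_b(\rho\vartheta):=\Phi(\vartheta,\rho)/\Phi(\vartheta,0)$, and let $\delta:=\|b-b_*\|_{C^k}$. The function $\varphi:=\varphi_b-\varphi_{b_*}$ vanishes at the origin. For $|\alpha|\leq N+1$, it satisfies
$$|\partial^\alpha\varphi|\leq C\delta|\xi'|^{1-|\alpha|}\quad\text{if }|\xi'|\leq1\,,\qquad|\partial^\alpha\varphi|\leq C\delta|\xi'|^{-2N}\quad\text{if }|\xi'|\geq1\,.$$
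In a dyadic decomposition, the part of $\varphi$ where $|\xi'|\sim2^{-j}$, $j\geq0$, has inverse Fourier transform bounded by $C\delta2^{-jN}(1+2^{-j}|Y|)^{-N-1}$. The part where $|\xi'|\geq1$ contributes at most $C\delta(1+|Y|)^{-N-1}$. Summing up, the inverse transform of $\varphi$ is bounded by $C\delta(1+|Y|)^{-N}$. It is real because $b$ is even.

By Step 1 and since $c_1>0$, the inverse transform of $\varphi_{b_*}$ is at least $c(1+|Y|)^{-N}$. For small $\delta$, $\varphi_b$ is thus the Fourier transform of a probability measure $p$. Restricting this identity to lines through the origin gives $(H_3)$.
\end{proof}

\begin{remark}
Consider two wells $0$ and $F$ without frame indifference, as in \cite{GM}, and the elastic energy $\int|\nabla u-\chi_\Omega F|^2$. Then $B(\xi)=|F|^2-|F\xi|^2/|\xi|^2$. If the largest singular value of $F$ is simple, we are in case (ii). A single plate is then optimal, whether or not the wells are rank-one connected.
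\end{remark}

\section{Nonoptimality of ellipsoids}\label{sec:ell}

In this section $N=3$, and we no longer assume $(H_1)$. If $e_3$ is a habit normal, then \eqref{upperb} holds, and Proposition \ref{prop:stack} remains valid.

\subsection{The first variation at an elliptical plate}

\begin{lemma}\label{lem:var}
Let $e_3$ be a habit normal, and let $t_0$ be a probability density proportional to $(1-|\Lambda x'|^2)_+^{1/2}$, with $\Lambda$ invertible. If $t_0\otimes\delta_0$ minimizes $\FF$ among stacks of the form $t\otimes\delta_0$, then $\Psi^2$ is a quadratic form.
\end{lemma}

\begin{proof}
\step{1} A linear change of variables multiplies the functional by a constant and replaces $\Psi$ by a multiple of $\Psi\circ\Lambda^T$. We may thus assume that $\Lambda={\rm Id}$, and we shall prove that $\Psi$ is constant on $\mathbb S^1$. We identify $\vartheta\in\mathbb S^1$ with its angle, and we set $f_\vartheta(u):=\int_\R t(u\vartheta+y\vartheta^\perp)\,dy$. Since $\hat f_\vartheta(\rho)=\hat t(\rho\vartheta)$, polar coordinates give
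\begin{equation}\label{radon}
\D'(t)=\frac1{2\pi}\int_0^\pi\Psi(\vartheta)\,\|f_\vartheta'\|_{L^2}^2\,d\vartheta\,.
\end{equation}

Let $P\in C_c^\infty(\R^2)$ be even, and set $Q_\eta:=1-|x'|^2+\eta P$. For small $\eta$, $Q_\eta$ is uniformly concave. Let $t_\eta$ be the probability density proportional to $(Q_\eta)_+^{1/2}$, so that $t_\eta\otimes\delta_0$ is a stack. The convex set $\{Q_\eta>0\}$ has a support function $h_\eta$ which is smooth in $(\vartheta,\eta)$, and
\begin{equation}\label{support}
h_\eta(\vartheta)=1+\frac\eta2P(\vartheta)+O(\eta^2)\,,\qquad|\{Q_\eta>0\}|=\pi+\eta\int_0^\pi P(\vartheta)\,d\vartheta+O(\eta^2)\,.
\end{equation}

\step{2} We claim that the function $f_{\vartheta,\eta}(u)$ associated with $t_\eta$ is smooth in $(\vartheta,u,\eta)$ on the closed set $\{|u|\leq h_\eta(\vartheta)\}$. By the Morse lemma with parameters, there is a change of variable $y=y(w)$ such that $Q_\eta(u\vartheta+y\vartheta^\perp)=m-w^2$. Both $m$ and $y(\cdot)$ depend smoothly on $(\vartheta,u,\eta)$. For $m\geq0$,
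$$\int_\R(m-w^2)_+^{1/2}\,y'(w)\,dw=m\int_{-1}^1(1-v^2)^{1/2}\,y'(\sqrt m\,v)\,dv\,.$$
The last integral is a smooth even function of $\sqrt m$, and hence a smooth function of $m\geq0$ and of the parameters. This proves the claim.

The function $g_\eta(v):=h_\eta f_{\vartheta,\eta}(h_\eta v)$ on $[-1,1]$ has integral one and vanishes at $\pm1$, and $g_0(v)=\frac34(1-v^2)$. As $g_0''$ is constant, $g_\eta'-g_0'$ is orthogonal to $g_0'$ in $L^2$. By the claim, it is $O(\eta)$ uniformly in $\vartheta$. Therefore
$$\|f_{\vartheta,\eta}'\|^2_{L^2}=h_\eta^{-3}\|g_\eta'\|_{L^2}^2=\tfrac32h_\eta^{-3}+O(\eta^2)\,.$$
Together with \eqref{radon} and \eqref{support}, this yields
$$\FF(t_\eta\otimes\delta_0)=\FF(t_0\otimes\delta_0)+\eta\int_0^\pi P(\vartheta)\Big(2-\frac9{8\pi}\Psi(\vartheta)\Big)\,d\vartheta+O(\eta^2)\,.$$
Since $P$ and the sign of $\eta$ are arbitrary, $\Psi=16\pi/9$ on $\mathbb S^1$.
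\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We argue by contradiction. By \eqref{rescaled}, there are $\eps_k\to0$ and ellipsoids $A_k\BB^3$ of volume $\eps_k$ whose normalized measures satisfy $\F_{\eps_k}(\mu_k)-\inf\F_{\eps_k}\to0$. These energies are bounded by Proposition \ref{prop:stack}. Let $a_1\geq a_2\geq a_3$ be the semi-axes. The perimeter is at least $2\pi a_1a_2$, so that $a_1a_2\leq C$. Since $\hat\chi_{\BB^3}$ is radial,
$$\D(\mu_k)=\frac1{4\pi\eps_k}\int_{\mathbb S^2}b(A_k^{-T}\zeta)\,d\mathcal H^2(\zeta)\,.$$
We work in the principal axes, and we keep only the directions $\zeta$ parallel to $(u,1,va_3/a_2)$ with $|u|,|v|\leq1$. On this set $d\mathcal H^2\geq c(a_3/a_2)\,du\,dv$, and $A_k^{-T}\zeta$ is parallel to $(ua_2/a_1,1,v)$. There are finitely many habit normals. By compactness, the integral of $b$ in $v$ is thus bounded from below, uniformly in $u$, in $a_2/a_1$ and in the frame. Hence $\D(\mu_k)\geq c/(a_1a_2^2)$. It follows that $a_2\geq c$, $a_1\leq C$ and $a_3\to0$.

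Up to a subsequence, $A_k$ converges to a matrix of rank two. In a suitable frame, $\mu_k$ then converges narrowly to $t_0\otimes\delta_0$, with $t_0$ as in Lemma \ref{lem:var}. By the bound on the perimeter and Fatou's lemma,
$$2|\{t_0>0\}|+\D(t_0\otimes\delta_0)\leq\liminf_{k\to\infty}\F_{\eps_k}(\mu_k)=\liminf_{k\to\infty}\,\inf\F_{\eps_k}\,.$$
The finiteness of $\D(t_0\otimes\delta_0)$ forces $b(e_3)=0$. By Proposition \ref{prop:stack}, the right-hand side is then at most $\FF(t\otimes\delta_0)$ for every stack $t\otimes\delta_0$. Lemma \ref{lem:var} shows that $\Psi_{e_3}^2$ is a quadratic form, against the assumption.
\end{proof}

\subsection{Isotropic media}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Set $\sigma:=\mathbb CF$, so that $\sigma=2G\big(F+\frac\nu{1-2\nu}({\rm tr}\,F)\,{\rm Id}\big)$. Solving the minimization which defines $B$, we get
\begin{equation}\label{Biso}
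B(\xi)=\frac12\sigma:F-\frac{|\sigma\xi|^2}{2G}+\frac{(\xi\cdot\sigma\xi)^2}{4G(1-\nu)}\qquad\text{for }|\xi|=1\,.
\end{equation}

\step{1} In case (i), \eqref{Biso} becomes
$$B=2G\,\frac{1+\nu}{1-\nu}\,f_1^2+c_1s+c_2s^2\,,\qquad c_1=2G\,\frac{1+\nu}{1-\nu}\,f_1(f_3-f_1)\,,\qquad c_2=\frac G{1-\nu}(f_3-f_1)^2\,.$$
We have $c_1\geq0$ and $c_2>0$, so $(H_1)$ holds. Proposition \ref{prop:H3}(iii) gives $(H_3)$ and $\Psi=\beta|\xi'|$, and we conclude by Theorem \ref{thm:plate}. If $f_1\neq0$, then $c_1>0$ and the minimum of $B$ is nondegenerate. The kernel depends smoothly on $(\mathbb C,F)$. Nearby kernels thus have a single pair of habit normals, which is nondegenerate and close to $\pm e_3$. After a small rotation, Proposition \ref{prop:H3}(iv) applies.

\step{2} In case (ii), the eigenvalues $\sigma_j$ of $\sigma$ are distinct. In an eigenbasis, set $X_j:=\xi_j^2$. Then \eqref{Biso} is an affine function of $\sum_j\sigma_j^2X_j$ plus a strictly convex function of $\sum_j\sigma_jX_j$. All minimizers on the simplex have the same value of the second sum, and hence also of the first. Together with $\sum_jX_j=1$, these values determine $X$. So there are finitely many habit normals.

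Choose a frame in which one of them is $e_3$, and suppose that $\Psi^2$ is a quadratic form. By \eqref{Biso}, $|\xi|^4b(\xi)$ is a quartic form, and it vanishes to second order at $e_3$. We write it at $\xi=(\xi',\tau)$ as $Q_4(\xi')+\tau Q_3(\xi')+\tau^2Q_2(\xi')$. Integrating in $\tau$ gives
$$\Psi(\xi')=\frac{H(\xi')}{4|\xi'|^3}\,,\qquad H:=Q_4+|\xi'|^2Q_2\,.$$
The polynomial $|\xi'|^2$ is irreducible over $\R$, and its cube divides $H^2$. Hence $H$ is a constant multiple of $|\xi'|^4$. In particular $|\xi'|^2$ divides $Q_4$. Let $\sigma'$ be the upper left $2\times2$ block of $\sigma$. By \eqref{Biso}, $Q_4$ is a nonzero multiple of $(\xi'\cdot\sigma'\xi')^2$ modulo $|\xi'|^2$. Thus $\sigma'$ is a multiple of the identity.

With $v:=(\sigma_{13},\sigma_{23})$, formula \eqref{Biso} now yields
$$H(\xi')={\rm const}+\frac\nu{G(1-\nu)}(v\cdot\xi')^2\qquad\text{for }|\xi'|=1\,.$$
Since $H$ is constant on $\mathbb S^1$ and $\nu\neq0$, we find $v=0$. Then $\sigma$ has a double eigenvalue, which is a contradiction. Theorem \ref{thm:non} therefore applies.
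\end{proof}

\end{document}
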